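\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\av}{av}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{tm}{Theorem}[section]
\newtheorem{proposition}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{corollary}[tm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[tm]{Remark}

\title[Lifting torsion points to ramified covers]{Lifting torsion points to ramified covers of\\ abelian varieties in positive characteristic}
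\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zannier conjectured that the torsion points of an abelian variety over a number field which lift to a given ramified cover, over the field generated by all the torsion, are not Zariski dense. We study the same problem for an abelian variety $A$ over a global function field $K$ of characteristic $p$ and the group $T$ of its torsion points of order prime to $p$.

We settle it for covers whose Galois closure has degree prime to $p$: the statement holds for all such covers of $A$ if and only if $A$ has no isotrivial factor. For such $A$ we also prove it for all separable covers, wildly ramified ones included, provided that $A$ does not contain two non-isogenous elliptic curves. In particular, if $A$ is geometrically simple and not isotrivial up to isogeny, and the cover has no non-trivial \'etale subcover, then all but finitely many fibres over $T$ are irreducible over $K(T)$. For every $A$ without isotrivial factors we also determine the covers on which a dense set of points above $T$ is unramified outside a fixed finite set of places.
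\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a non-zero abelian variety over a global field $K$ and let $\pi\colon Y\to A$ be a cover. If $\pi$ is an isogeny, then the points above a torsion point are again torsion points. If $\pi$ is ramified, one expects the fibres over torsion points to generate fields that cannot be reached by adjoining torsion. For number fields Zannier \cite[\S2]{Za} made this precise. He conjectured that the torsion points of $A$ which lift to a ramified cover over the torsion field of $A$ are not Zariski dense. This is a form of Hilbert's irreducibility theorem over an infinite extension, in which the good specializations are explicit.

We consider the problem when $K$ is a global function field of characteristic $p$, and we assume this from now on. We use the following terms.
\begin{itemize}
\item $T=T(A)$ is the group of torsion points of $A(\Kbar)$ of order prime to $p$, and $K(T)$ is the field that they generate.
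\item A \emph{cover} of $A$ is a finite surjective separable morphism $\pi\colon Y\to A$ over $\Kbar$, with $Y$ normal and irreducible. It is \emph{ramified} if it is not \'etale, and \emph{fully ramified} if it has no \'etale subcover of degree $>1$.
\item For a cover defined over $K$ and an extension $M/K$, we put $\Sigma(Y,M)=\{y\in Y(M):\pi(y)\in T\}$.
\item An \emph{isotrivial factor} of $A$ is a non-zero abelian subvariety of $A_{\Kbar}$ isogenous to one defined over a finite field. A \emph{torsion coset} is a translate of an abelian subvariety by a torsion point.
\end{itemize}

Suppose that $A$ has no isotrivial factor. Our main result, Theorem \ref{main}, says that $\Sigma(Y,K(T))$ is not Zariski dense in a ramified cover $Y$ in each of two cases: when the Galois closure of $\pi$ has degree prime to $p$, and, for arbitrary $\pi$, when $A_{\Kbar}$ does not contain two non-isogenous elliptic curves. Every abelian variety with an isotrivial factor has a cyclic cover of degree prime to $p$ for which the statement fails (Remark \ref{sharp}). So the problem is solved completely for covers whose Galois closure has degree prime to $p$, and for all covers of geometrically simple abelian varieties. Corollary \ref{hit} is the resulting irreducibility theorem. Remark \ref{left} describes the one class of wild covers that we do not treat.

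Most covers are dealt with by a stronger statement, Theorem \ref{ram}. It says that, for $A$ without isotrivial factors, a dense set of points of $Y$ above $T$ is unramified outside a finite set of places if and only if the branch locus is a union of torsion cosets. To prove it, we show that torsion points meet any other divisor, modulo varying places, at a Zariski dense set of points and with bounded multiplicity. We then show that such intersections cannot absorb ramification, even when it is wild. Covers branched along torsion cosets need a different argument, which uses a place of supersingular reduction and is given in Sections \ref{sec:ss}--\ref{sec:main}.

The model for Zannier's conjecture is the theorem of Dvornicich and Zannier \cite{DZ} on tori over cyclotomic fields. For rational points of abelian varieties, Hilbert irreducibility was proved over number fields in \cite{CDJLZ}. Xie and Yuan \cite{XY2} and Javanpeykar \cite{Ja} treated function fields of characteristic zero. Bary-Soroker, Fehm and Petersen \cite{BFP} obtained a partial result towards the conjecture: elliptic curves over $\mathbb Q$ have the weak Hilbert property over torsion fields. In positive characteristic, the closest works that we know are that of de Jong, Looper and Shokrieh \cite{JLS} on integral torsion points, and those of Ulmer and Urz\'ua \cite{UU} and Ulmer and Voloch \cite{UV} on tangencies on elliptic surfaces. We know of no earlier case of Theorem \ref{main}.

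Several ideas that we use come from elsewhere. The principle that a curve which lifts to a ramified cover must be tangent to the branch locus is central to \cite{XY2}. The use of $p^n$-divisibility to control derivatives of points goes back to Buium and Voloch \cite{BV}; see also R\"ossler \cite{Ro}. Habegger \cite{Ha} exploited central Frobenius elements at supersingular primes to bound heights in torsion fields.

\section{Notation and known results}

Let $C$ be the smooth projective curve with function field $K$. Let $k\subset K^s\subset\Kbar$ be the algebraic closure of $\F_p$ and the separable and algebraic closures of $K$. By the Weil pairing, $k\subset K(T)$. For a finite set $S$ of places, $K_S$ is the maximal separable extension of $K$ unramified outside $S$. For each place $v$ we fix an extension to $\Kbar$ of its normalized valuation, and we call it $v$ as well. We write $g=\dim A$.

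Our non-density statements become stronger when $K$ is replaced by a finite extension. We make such extensions freely, so that the covers, automorphisms and subvarieties under discussion are defined over $K$. We may also assume that $A$ is semistable. Then $K(T)/K$ is unramified at the places of good reduction and tamely ramified at the others.

A sequence of points of an irreducible variety is \emph{generic} if each proper closed subset contains only finitely many of its terms. Since $\Kbar$ is countable, every dense set of points contains a generic sequence.

Fix a symmetric ample line bundle on $A$ with its canonical metrics. We write $\overline L$ for it and for its pull-backs. The following results are used throughout.

\begin{tm}[Gubler {\cite[Theorem 1.1]{Gu2}}]\label{equi}
Let $Z$ be an irreducible projective $K$-variety with a generically finite surjective morphism to $A$. Let $(z_i)$ be a generic sequence in $Z(\Kbar)$ above torsion points. At each place $v$, the Galois orbits of the $z_i$ equidistribute on the Berkovich space of $Z$ with respect to the probability measure $\mu_v=c_1(\overline L)_v^g/\deg_LZ$.
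\end{tm}

\begin{tm}[Yamaki \cite{Ya} for divisors, Xie--Yuan \cite{XY1}]\label{bog}
Suppose that $A$ has no isotrivial factor. An irreducible subvariety of $A_{\Kbar}$ of canonical height zero is a torsion coset. In particular, this holds for an irreducible subvariety with a dense set of torsion points.
\end{tm}

Here we use that having height zero is equivalent to having a dense set of small points \cite[\S4]{Gu1}.

\begin{tm}[Hrushovski {\cite[\S6]{Hr}}]\label{hru}
Suppose that $A$ has no isotrivial factor, and let $X\subset A_{\Kbar}$ be an irreducible subvariety. If $X\cap p^nA(K^s)$ is dense in $X$ for every $n$, then $X$ is a translate of an abelian subvariety.
\end{tm}

For a prime $\ell\ne p$, let $G_\ell(A)$ be the image of $\Gal(K^s/Kk)$ in the automorphism group of the $\ell$-adic Tate module of $A$.

\begin{tm}\label{images}\hfill
\begin{enumerate}
\item \textup{(Igusa \cite{Ig})} If $E$ is a non-isotrivial elliptic curve, then $G_\ell(E)$ is open in $\SL_2(\Z_\ell)$, and equal to it for almost all $\ell$.
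\item \textup{(B\"ockle--Gajda--Petersen \cite{BGP}, Cadoret--Tamagawa \cite{CaT})} After a finite extension of $K$, we have $\Gal(K(T(A))/Kk)=\prod_{\ell\ne p}G_\ell(A)$, and for almost all $\ell$ the group $G_\ell(A)$ is generated by its pro-$\ell$ subgroups.
\end{enumerate}
\end{tm}

We end with some elementary facts on covers. By purity, the branch locus of a cover of $A$ is a divisor. By the theorem of Lang and Serre, an \'etale cover of $A$ is an isogeny once an origin is chosen. An isogeny $\varphi\colon A'\to A$ over $K$ maps $T(A')$ onto $T(A)$, and $K(T(A'))=K(T(A))$. We write $\varphi^*Y$ for the normalization of $Y\times_AA'$.

\begin{lemma}\label{covers}
Let $\pi\colon Y\to A$ be a cover.
\begin{enumerate}
\item If $\pi$ is fully ramified and $\varphi$ is an isogeny, then $\varphi^*Y$ is a fully ramified cover of the same degree, whose branch locus is the preimage of that of $\pi$. If $\Sigma(Y,K(T))$ is dense, so is $\Sigma(\varphi^*Y,K(T))$.
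\item Suppose that $\pi$ is ramified and $\Sigma(Y,K(T))$ is dense. Then $\pi$ is the composite of a fully ramified cover of degree $>1$, with the same density property, and an isogeny.
\item Suppose that $\pi$ is Galois with group $G$. Let $M\supset K(T)$, and let $x\in T$ lie outside the branch locus. Then the field $M(Y_x)$ generated by the fibre over $x$ is Galois over $M$, its group is a subgroup $H$ of $G$, and $x$ lifts to $(Y/H)(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A cover is fully ramified if and only if its pull-backs by \'etale isogenies are irreducible. Every isogeny is the composite of a radicial isogeny and an \'etale one, and radicial base change affects neither irreducibility nor the branch locus. For the last assertion, pair $y\in\Sigma(Y,K(T))$ with a point of $T(A')$ above $\pi(y)$.

(ii) Let $\varphi\colon A'\to A$ be the maximal \'etale subcover. The image of $\Sigma(Y,K(T))$ in $A'$ lies in $T(A')+\ker\varphi$. So a dense subset maps into $T(A')+a$ for one $a\in\ker\varphi$, and we translate by $-a$.

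(iii) Take for $H$ the decomposition group of a point of the fibre.
\end{proof}

\section{Proximity of torsion points to subschemes}

This section measures how much of the intersection of a subscheme with points above torsion is not accounted for by equidistribution.

Let $\pi\colon Y\to A$ be a cover and $W\subsetneq Y$ a closed subscheme. Choose a projective model of $Y$ over $C$ and a closed subscheme $\cW$ with generic fibre $W$. For $y\in Y(\Kbar)\smallsetminus W$, let $\lambda_{W,v}(y)\ge0$ be the minimum of $v(f(y))$ over local generators $f$ of the ideal of $\cW$ at the reduction of $y$. Other choices change these functions at finitely many places, and by bounded amounts.

Let $(y_i)$ be a generic sequence in $Y$ above torsion points, and write $\av_i$ for the average over the Galois orbit of $y_i$. Put
\[
\delta(W)=\inf_{S,N}\ \limsup_{i\to\infty}\ \sum_v\deg(v)\,\av_i\max\bigl(\lambda_{W,v}-N\cdot\mathbf 1_S(v),\,0\bigr),
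\]
where $S$ runs through the finite sets of places and $N$ through the positive reals. This number does not depend on the models.

\begin{proposition}\label{defect}\hfill
\begin{enumerate}
\item If $W$ has codimension at least $2$, then $\delta(W)=0$.
\item Suppose that $A$ has no isotrivial factor. If $W$ is a geometrically irreducible divisor and $\pi(W)$ is not a torsion coset, then $\delta(W)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Blow up $\cW$. We get a birational morphism $Z\to Y$ and an effective Cartier divisor $D$ on $Z$, with a model $\overline D$, such that $\lambda_{D,v}=\lambda_{W,v}$. We view the $y_i$ as points of $Z$, and claim that
\begin{equation}\label{var}
\lim_i\sum_v\deg(v)\av_i\lambda_{D,v}=\lim_i h_{\overline D}(y_i)=\frac{\overline L^g\cdot\overline D}{\deg_LZ}.
\end{equation}
This is the variational principle, as in \cite{Yu,Gu2}. Let $\Phi$ be the pull-back of a divisor of degree one on $C$. Take a rational number $c<\pm\overline L^g\cdot\overline D/\deg_LZ$, and write $\pm\overline D-c\Phi=\overline M_1-\overline M_2$ with $\overline M_1,\overline M_2$ ample. Since $\overline L^{g+1}=0$, for small $\varepsilon>0$ we have
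\[
(\overline L+\varepsilon\overline M_1)^{g+1}-(g+1)\varepsilon(\overline L+\varepsilon\overline M_1)^g\cdot\overline M_2=(g+1)\varepsilon\,\overline L^g\cdot(\overline M_1-\overline M_2)+O(\varepsilon^2)>0 .
\]
Now $\overline L$ is a uniform limit of nef models $\overline L'$. By Siu's inequality, $\overline L'+\varepsilon(\pm\overline D-c\Phi)$ is big for $\overline L'$ close to $\overline L$, so its height at $y_i$ is non-negative for large $i$. As $h_{\overline L}(y_i)=0$, we get $\liminf\pm h_{\overline D}(y_i)\ge c$. This proves \eqref{var}.

The induction formula for heights (\cite[Th\'eor\`eme 4.1]{CLT}, \cite[Theorem 3.1.13]{GH}) gives
\[
\frac{\overline L^g\cdot\overline D}{\deg_LZ}=\frac{h_{\overline L}(D)}{\deg_LZ}+\sum_v\deg(v)\int\lambda_{D,v}\,d\mu_v .
\]
By Theorem \ref{equi}, $\av_i\min(\lambda_{D,v},N)$ tends to $\int\min(\lambda_{D,v},N)\,d\mu_v$. Subtract these terms, for $v\in S$, from \eqref{var}, and let $S$ and $N$ grow. Monotone convergence gives
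\[
\delta(W)=h_{\overline L}(D)/\deg_LZ .
\]
By the projection formula, $h_{\overline L}(D)$ is the canonical height of the push-forward of $D$ to $A$. This push-forward is zero in case (i). In case (ii) it is a positive multiple of $\pi(W)$, whose height is positive by Theorem \ref{bog}.
\end{proof}

We will also need a statement at a single place.

\begin{lemma}\label{special}
Suppose that $A$ extends to an abelian scheme $\cA$ over the local ring $\cO_v$ of a place $v$. Let $\cZ$ be an integral scheme, finite and surjective over $\cA$. Let $(z_i)$ be a generic sequence in its generic fibre, lying above torsion points and defined over extensions unramified at $v$. Then the reductions of the conjugates of the $z_i$ are dense in the special fibre of $\cZ$.
\end{lemma}

\begin{proof}
Suppose that they lie in a proper closed subset $\cW$ of the special fibre. The continuous function $\min(\lambda_{\cW,v},1)$ equals $1$ at every conjugate, because the valuations that occur are integers. The metric of $\overline L$ at $v$ comes from an ample line bundle on $\cZ$. So for each generic point of the special fibre, $\mu_v$ gives positive mass to the points reducing to it. One of these generic points is outside $\cW$. Hence the integral of our function is less than $1$, contrary to Theorem \ref{equi}.
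\end{proof}

\section{Ramification of the fibres over torsion points}

Throughout this section $A$ has no isotrivial factor. Our aim is the following criterion.

\begin{tm}\label{ram}
Let $\pi\colon Y\to A$ be a cover. There is a finite set of places $S$ such that $\Sigma(Y,K_S)$ is dense in $Y$ if and only if every component of the branch locus of $\pi$ is a torsion coset.
\end{tm}

\subsection{Derivatives of torsion points}
Fix $t\in K\smallsetminus K^p$. The Hasse derivatives $D_j$ on $K^s$ are defined by the unique $k$-homomorphism $f\mapsto\sum_jD_j(f)X^j$ from $K^s$ to $K^s[[X]]$ with $D_0=\mathrm{id}$ and $t\mapsto t+X$. Let $U\subset C$ be a non-empty open set on which $t$ is \'etale and over which $A$ extends to an abelian scheme $\cA$. Write $\cA_n$ for a copy of $\cA$, and form a tower with the maps $[p]\colon\cA_{n+1}\to\cA_n$. For $x\in T$, let $x/p^n$ be the unique point of $T$ whose $p^n$-th multiple is $x$.

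\begin{lemma}\label{jets}
Let $f$ be a regular function on an open set $V\subset\cA$, and let $j<p^n$. There is a unique regular function $D_jf$ on $[p^n]^{-1}V\subset\cA_n$ such that
\[
(D_jf)(z)=D_j\bigl(f(p^nz)\bigr)\qquad\text{for all }z\in([p^n]^{-1}V)(K^s).
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\F_p[X]/(X^{p^n})$. As $t$ is \'etale on $U$, there is a unique morphism $\tau\colon U_\Lambda\to U$ that is the identity modulo $X$ and sends $t$ to $t+X$. By smoothness, the identity of $\cA$ lifts locally to a morphism $\tilde\tau\colon\cA_\Lambda\to\cA$ over $\tau$. Two lifts differ by a point of $\cA$ that vanishes modulo $X$. Such a point is killed by $p^n$, because $[p]$ factors through the relative Frobenius. So the morphisms $p^n\tilde\tau$ glue to a morphism $\Psi\colon\cA_\Lambda\to\cA$ lifting $[p^n]$.

The Taylor expansion of $z\in A(K^s)$ is a lift of $z$ over $\tau$. By the same argument, the Taylor expansion of $p^nz$ is $\Psi(z)$. We take for $D_jf$ the coefficient of $X^j$ in $\Psi^*f$. Uniqueness holds since $A(K^s)$ is dense.
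\end{proof}

Let $B\subset A$ be a geometrically irreducible reduced divisor, let $\cB$ be its closure in $\cA$, and let $b$ denote a local equation of $\cB$. Suppose that $\beta=(\beta_n)$ is a compatible system of points of the $\cA_n$ above the generic point of $B$. Then $\cO_\beta=\bigcup_n\cO_{\cA_n,\beta_n}$ is a valuation ring of rank one. Lemma \ref{jets}, applied at every level, gives a ring homomorphism
\[
\cO_\beta\longrightarrow\cO_\beta[[X]],\qquad f\longmapsto\textstyle\sum_j(D_jf)X^j .
\]
Let $\cZ_n\subset\cA_n$ be the subscheme defined locally by the functions $D_jb$ with $0\le j<p^n$. By the Leibniz rule it does not depend on $b$. Let $Z_n\subset A$ be its generic fibre.

\begin{lemma}\label{noninv}
If $B$ is not a torsion coset, then $Z_n$ has codimension at least $2$ for some $n$.
\end{lemma}

\begin{proof}
Otherwise the divisorial components of the $Z_n$ form an inverse system of non-empty finite sets. So there is a system $\beta$ such that every $D_jb$ lies in the maximal ideal $\mathfrak m$ of $\cO_\beta$. Put $\kappa=\cO_\beta/\mathfrak m$. The kernel of $\cO_\beta\to\kappa[[X]]$ is a prime ideal containing $b$, hence is $\mathfrak m$. Therefore $D_1$ induces a derivation of $\kappa$ with $D_1t=1$. Thus $t\notin\kappa^p$, and $\kappa/K$ is separable.

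It follows that the $K^s$-points are dense in the closure of each $\beta_n$ in $A$. So $B\cap p^nA(K^s)$ is dense in $B$ for all $n$. By Theorem \ref{hru}, $B$ is the fibre over a point $Q$ of a homomorphism from $A$ onto an elliptic curve $E$, and $Q\in p^nE(K^s)$ for all $n$. After a separable extension, $E$ and $Q$ are defined over $K$.

If $E(K^s)$ has a point of order $p^n$, then $j(E)\in K^{p^n}$. As $E$ is not isotrivial, some $p^c$ kills $E(K^s)[p^\infty]$. If $Q=p^nw$ with $w\in E(K^s)$, then $p^cw$ is Galois invariant. So $Q\in p^{n-c}E(K)$ for all $n\ge c$, and $Q$ is torsion by the Mordell--Weil theorem. This contradicts the assumption on $B$.
\end{proof}

\subsection{Intersections of bounded multiplicity}
Let $R\subset Y$ be a geometrically irreducible reduced divisor whose image $B$ is not a torsion coset. Fix $n$ as in Lemma \ref{noninv}. Suppose that $\Sigma(Y,K_S)$ is dense, and shrink $U$ so that it is disjoint from $S$. Let $\cY$ be the normalization of $\cA$ in $Y$, and let $\cR$ be the closure of $R$. Over $U$ we compute the functions $\lambda$ with these models.

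Each $v\in U$ gives an embedding $K_S\to k((s))$ with $t\mapsto t(v)+s$. Under it $D_j$ becomes the $j$-th divided derivative with respect to $s$.

\begin{lemma}\label{dense}
Consider the pairs $(y,v)\in\Sigma(Y,K_S)\times U$ such that $y$ reduces into $\cR$ at $v$ and $\lambda_{B,v}(\pi(y))<p^n$. The reductions so obtained are Zariski dense in $\cR$.
\end{lemma}

\begin{proof}
For $f\in K(T)$ and $v\in U$ we have $v(D_jf)\ge v(f)-j$. With $f=b(x)$, Lemma \ref{jets} gives
\begin{equation}\label{good}
\lambda_{B,v}(x)\le\lambda_{Z_n,v}(x/p^n)+p^n-1\qquad(x\in T\smallsetminus B,\ v\in U).
\end{equation}

Now let $v\notin U$, and let $\varpi\in K$ be a uniformizer at $v$. By tameness, every $f\in K(T)$ is a Laurent series in $\varpi^{1/e}$ for some $e$ prime to $p$. Write the Taylor expansion of $\varpi$ as $\varpi(1+a)$ with $a\in XK[[X]]$. Then that of $\varpi^{i/e}$ is $\varpi^{i/e}\sum_l\binom{i/e}{l}a^l$, and the binomial coefficients lie in $\F_p$. Hence $v(D_jf)\ge v(f)-O(1)$ for $j<p^n$, uniformly in $f$. Cover $A(\Kbar)$ by finitely many $v$-bounded subsets of affine open sets on which $B$ has an equation. We obtain
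\begin{equation}\label{bad}
\lambda_{B,v}(x)\le\lambda_{Z_n,v}(x/p^n)+O(1)\qquad(x\in T\smallsetminus B,\ v\notin U).
\end{equation}

Suppose that the reductions in the statement lie in a proper closed subset $\cW$ of $\cR$. Its generic fibre $W$ has codimension at least $2$ in $Y$. Let $y\in\Sigma(Y,K_S)$ with $x=\pi(y)\notin B$. For $v\in U$ all the functions below take integer values, and $\lambda_{R,v}(y)\le\lambda_{B,v}(x)$. We claim that
\[
\lambda_{R,v}(y)\le p^n\bigl(\lambda_{Z_n,v}(x/p^n)+\lambda_{W,v}(y)\bigr).
\]
If $\lambda_{Z_n,v}(x/p^n)\ge1$, this follows from \eqref{good}. Otherwise $\lambda_{B,v}(x)<p^n$, and then either $\lambda_{R,v}(y)=0$ or $y$ reduces into $\cW$. By \eqref{bad}, the same inequality holds up to $O(1)$ at the finitely many $v\notin U$.

Take a generic sequence $(y_i)$ in $\Sigma(Y,K_S)$. Then $(\pi(y_i)/p^n)$ is a generic sequence of torsion points of $A$, and for these two sequences
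\[
\delta(R)\le p^n\bigl(\delta(Z_n)+\delta(W)\bigr).
\]
By Proposition \ref{defect}, the right side is zero and the left side is positive.
\end{proof}

\subsection{A local statement}
The intersections in Lemma \ref{dense} need not be transversal, and a curve tangent to the branch locus may well lift to the cover. The next lemma shows that in our situation the tangency is of a purely inseparable nature.

\begin{lemma}\label{local}
Let $\kappa$ be a field of characteristic $p$. Let $\cO\subset\kappa[[s]]$ be a closed subring that is a complete discrete valuation ring, dominated by $\kappa[[s]]$ and with residue field $\kappa$. If $\cO$ is stable under all divided derivatives $D_j$, then $\kappa((s))$ is purely inseparable over the fraction field of $\cO$.
\end{lemma}

\begin{proof}
Let $u$ be a uniformizer of $\cO$, and let $e$ be its order in $s$. The series $u(s+X)=\sum_jD_j(u)X^j$ lies in $\cO[[X]]$ and has Weierstrass degree $e$. Over $\kappa[[s]]$ its distinguished polynomial is $(X+s)^e$. By the uniqueness in the Weierstrass preparation theorem, $(X+s)^e\in\cO[X]$.

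Write $e=qe'$ with $q$ a power of $p$ and $p\nmid e'$. The coefficient of $X^{e-q}$ is $e's^q$, so $s^q\in\cO$. For $f\in\cO$ we have $f(0)=\sum_jD_j(f)(-s)^j$, and therefore
\[
f(0)^q=\sum_jD_j(f)^q(-s)^{qj}\in\cO .
\]
As $f(0)$ runs through $\kappa$, the ring $\cO$ contains $\kappa^q[[s^q]]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ram}]
Suppose that $\Sigma(Y,K_S)$ is dense, and let $R$ and $B$ be as above. We must show that $\pi$ is \'etale at the generic point of $R$.

By Lemma \ref{dense}, choose pairs $(y_i,v_i)$ whose reductions form a generic sequence in $\cR$, with $\lambda_{B,v_i}(\pi(y_i))<p^n$. Through $v_i$, regard $y_i$ and the points $\pi(y_i)/p^m$ as points with values in $k[[s]]$. Let $\Omega$ be a non-principal ultrapower of $k$; it is algebraically closed. Taking ultraproducts coefficient by coefficient, we get $y\in\cY(\Omega[[s]])$ and compatible points $z_m\in\cA_m(\Omega[[s]])$ with $z_0=\pi(y)$.

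The closed point of $y$ maps to the generic point of $\cR$. So the $z_m$ define a system $\beta$ above the generic point of $B$, and a local homomorphism
\[
\theta\colon\cO_\beta\longrightarrow\Omega[[s]] .
\]
It commutes with the $D_j$ by Lemma \ref{jets}. It is injective, because $\cO_\beta$ has rank one and $\theta(b)$ has order less than $p^n$. Hence $\cO_\beta$ is a discrete valuation ring. Let $\kappa\subset\Omega$ be its residue field. The coefficient of $s^j$ in $\theta(f)$ is the residue of $D_jf$, so $\theta$ has image in $\kappa[[s]]$, and the closure of the image satisfies the hypotheses of Lemma \ref{local}.

Let $L_B$ be the completion of $K(A)$ at $B$, and $L_\beta$ the completion of the fraction field of $\cO_\beta$. Consider the valued fields
\[
L_B\subset L_\beta\subset\kappa((s))\subset\overline\kappa((s))\subset\Omega((s)).
\]
Each of the first three extensions is built from unramified extensions, purely inseparable extensions and completions. For the first this is because $[p]$ on $A$ is the composite of a radicial and an \'etale isogeny. For the second it is Lemma \ref{local}, and for the third it is clear. These operations do not change the absolute inertia group. The last extension induces a surjection of absolute Galois groups, since finite extensions of $\overline\kappa((s))$ are given by Eisenstein polynomials.

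So the absolute Galois group of $\Omega((s))$ maps onto the inertia group of $L_B$. The point $y$ embeds the completion of $K(Y)$ at $R$ into $\Omega((s))$ over $L_B$. This completion is separable over $L_B$ and fixed by inertia, so it is unramified, as required.

Conversely, suppose that the branch locus is a union of torsion cosets. Then it lies in the union of the kernels of finitely many non-zero homomorphisms $\varphi_j$ from $A$ to elliptic curves. After shrinking $U$, the map $\cY\to\cA$ is \'etale outside the kernels of the $\varphi_j$. Let $x\in T$ with all $\varphi_j(x)\ne0$. Reduction is injective on torsion of order prime to $p$, so $x$ avoids these kernels at every place of $U$. Hence the fibre over $x$ is unramified over $U$, and such $x$ are dense.
\end{proof}

\section{Covers of powers of an elliptic curve}\label{sec:ss}

Ramification says nothing about covers branched along torsion cosets. For these we use the Frobenius at one well chosen place.

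\begin{proposition}\label{ss}
Let $E/K$ be a non-isotrivial elliptic curve and $A=E^g$. If $\pi\colon Y\to A$ is fully ramified and $\Sigma(Y,K(T))$ is dense, then $\deg\pi=1$.
\end{proposition}

\begin{proof}
The function $j(E)$ takes a supersingular value at some place. So, after enlarging $K$, there is a place $v$ of good reduction at which the Frobenius endomorphism of the special fibre is $[m]$, where $m>1$ is a power of $p$. Let $\cA$ be the abelian scheme over $\cO_v$, let $\varpi$ be a uniformizer, and let $\eta$ be the generic point of the special fibre. We proceed in three steps.

\smallskip
$\bullet$ \emph{We may assume that the normalization $\cY$ of $\cA$ in $Y$ is \'etale over $\eta$.}
Let $Y_n=[p^n]^*Y$, and let $\cY_n$ be the normalization of $\cA$ in $K(Y_n)$. By Lemmas \ref{covers}(i) and \ref{special}, the reductions of unramified points are dense in each component of the special fibre of $\cY_n$. Near the generic point of a component of multiplicity $e$, the function $\varpi$ is a unit times an $e$-th power. Evaluating at an unramified point shows that $e=1$.

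Let $\cO$ be the union of the local rings at $\eta$ in the tower given by $[p]$. It is a discrete valuation ring with uniformizer $\varpi$. Its residue field is perfect, since $[p]$ factors through Frobenius. The field $\bigcup_nK(Y_n)$ is a finite separable extension of the fraction field of $\cO$, and we have just seen that all its ramification indices are $1$. So it is unramified, and has an integral basis whose discriminant is a unit. This basis is defined at a finite level $n$, and then $\cY_n$ is \'etale over $\eta$. We replace $Y$ by $Y_n$.

\smallskip
$\bullet$ \emph{The map $[m]$ lifts to $Y$.}
The Frobenius element at any place of $K(T)$ above $v$ acts on $T$ as multiplication by $m$. So all these elements are equal to one central element $\sigma\in\Gal(K(T)/K)$. For $y\in\Sigma(Y,K(T))$, the point $(y,\sigma y)$ lies on
\[
\mathcal P=\{(y,y')\in\cY\times_{\cO_v}\cY:\ \pi(y')=m\pi(y)\}.
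\]
Its reduction, and that of each of its conjugates, lies on the graph $\Gamma$ of the Frobenius of the special fibre of $\cY$. Choose an irreducible component $\cY'$ of $\mathcal P$, dominating $\cY$, in whose generic fibre these points are dense. By Lemma \ref{special}, the special fibre of $\cY'$ is contained in $\Gamma$ as a set.

By the first step, the first projection $\mathcal P\to\cY$ is finite \'etale over an open set that meets the special fibre. As $\cY$ is normal, the same holds for $\cY'\to\cY$. The geometric fibres of this map over the special fibre have only one point, so its degree is $1$. We obtain a rational map $\psi\colon Y\dashrightarrow Y$ with $\pi\circ\psi=[m]\circ\pi$.

\smallskip
$\bullet$ \emph{The branch locus $\Delta$ is empty.}
The pair $(\psi,\pi)$ is a rational map $Y\dashrightarrow[m]^*Y$ between covers of $A$ of the same degree, so it is birational. By Lemma \ref{covers}(i), $\Delta=[m]^{-1}\Delta$. Hence $\Delta$ is stable under translation by $A[p^\infty](\Kbar)$. This group is dense, because $E$ is ordinary. So $\Delta$ is empty, and the fully ramified cover $\pi$ has degree $1$.
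\end{proof}

\section{Subfields of torsion fields}

The element $\sigma$ above need not remain central when the torsion of other factors is adjoined. The two lemmas of this section allow us to separate the factors.

\begin{lemma}\label{small}
Let $E\subset A$ be a non-isotrivial elliptic curve. Then the extension $K(T(A))/K(T(E))$ has only finitely many subextensions of each degree $d$.
\end{lemma}

\begin{proof}
We may enlarge $K$. By Theorem \ref{images}(ii), the Galois group is then $\prod_\ell N_\ell$, where $N_\ell$ is the kernel of $G_\ell(A)\to G_\ell(E)$. Each $N_\ell$ is a compact $\ell$-adic Lie group, hence topologically finitely generated. So it is enough to show that, for large $\ell$, every continuous homomorphism $N_\ell\to S_d$ is trivial.

Let $Q$ be the quotient of $N_\ell$ by the intersection of the kernels of these homomorphisms. For $\ell>d$ its order is prime to $\ell$. By the Frattini argument and the Schur--Zassenhaus theorem, $Q$ is a quotient of a subgroup of $\GL_{2g}(\F_\ell)$ of order prime to $\ell$. Such a subgroup lifts to characteristic zero, so by Jordan's theorem it has a number of generators bounded in terms of $g$. Therefore $|Q|$ is bounded in terms of $g$ and $d$.

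For large $\ell$ the group $G_\ell(A)$ is generated by pro-$\ell$ subgroups, so it acts trivially on $Q$ by conjugation. Thus $G_\ell(A)$ has a quotient that is a central extension of $G_\ell(E)=\SL_2(\Z_\ell)$ by $Q$. For $\ell\ge5$ the group $\SL_2(\F_\ell)$ is perfect with trivial Schur multiplier, whence
\[
H^2(\SL_2(\Z_\ell),Q)=H^2(\SL_2(\F_\ell),Q)=0 .
\]
So the extension splits, and $Q$ is a quotient of $G_\ell(A)$ of order prime to $\ell$. It is therefore trivial.
\end{proof}

\begin{corollary}\label{power}
Let $E\subset A$ be a non-isotrivial elliptic curve and put $F=K(T(A))$. Let $Z\to E^n$ be a fully ramified Galois cover with group $G$. If $(P_i)$ is a generic sequence in $T(E^n)$, then $\Gal(F(Z_{P_i})/F)=G$ for all large $i$.
\end{corollary}

\begin{proof}
Otherwise, by Lemma \ref{covers}(iii), $\Sigma(Z/H,F)$ is dense for some proper subgroup $H$. Its points have bounded degree over $K(T(E))$. By Lemma \ref{small} they are all defined over $K'(T(E))$ for one finite extension $K'/K$. This contradicts Proposition \ref{ss}.
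\end{proof}

The next lemma is the function field form of a theorem of Serre \cite[\S6]{Se}, and we follow his method.

\begin{lemma}\label{indep}
Let $E_1,\dots,E_r$, with $r\ge2$, be non-isotrivial elliptic curves, pairwise non-isogenous over $\Kbar$. Put $M=K(T(E_2\times\dots\times E_r))$. Then $[M(P):M]$ tends to infinity with the order of $P\in T(E_1)$.
\end{lemma}

\begin{proof}
By Theorem \ref{images}(ii) we may assume that $\Gal(K^s/M)$ acts on $T(E_1)$ through a product $\prod_\ell H_\ell$, with $H_\ell$ normal in $G_\ell(E_1)$. It suffices to show that $H_\ell$ is open in $\SL_2(\Z_\ell)$ for all $\ell$, and equal to it for almost all $\ell$. Note that the groups $G_\ell(E_j)$, and their reductions for large $\ell$, have trivial centralizer in $\PGL_2$. So an isomorphism of the corresponding projective representations over $Kk$ is also one over $K$.

Suppose that $H_\ell$ is not open. Then its Lie algebra is zero. By Goursat's lemma for copies of $\mathfrak{sl}_2$, the projective $\ell$-adic representations of $E_1$ and of some $E_j$, $j\ge2$, become isomorphic over a finite extension of $K$. The linear representations have the same determinant, so they then differ by a character of order at most $2$. By the isogeny theorem of Zarhin and Mori \cite[XII]{MB}, $E_1$ and $E_j$ are isogenous over $\Kbar$, a contradiction.

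Now let $\ell$ be large and $H_\ell\ne\SL_2(\Z_\ell)$. Then $H_\ell$ has trivial image in $\PSL_2(\F_\ell)$. A non-abelian simple quotient of a subdirect product is a quotient of one factor. So the projective representations on $E_1[\ell]$ and on some $E_j[\ell]$, $j\ge 2$, are isomorphic. If this happens for infinitely many $\ell$, then for some $j\ge2$ the traces of Frobenius of $E_1$ and $E_j$ have equal squares at all good places. Their adjoint $\ell$-adic representations are then isomorphic, which contradicts the openness of $H_\ell$.
\end{proof}

\section{Fibres over the torsion field}\label{sec:main}

We can now prove the main result.

\begin{tm}\label{main}
Let $A$ be an abelian variety without isotrivial factors over a global function field $K$ of characteristic $p$. Let $\pi\colon Y\to A$ be a ramified cover defined over $K$. Suppose that one of the following holds:
\begin{enumerate}
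\item the Galois closure of $\pi$ over $\Kbar$ has degree prime to $p$;
\item $A_{\Kbar}$ does not contain two non-isogenous elliptic curves.
\end{enumerate}
Then the points of $T$ that lift to $Y(K(T))$ are not Zariski dense in $A$.
\end{tm}

\begin{proof}
Put $F=K(T)$ and suppose that $\Sigma(Y,F)$ is dense. By Lemma \ref{covers}, whose operations preserve (i) and (ii), we may assume that $\pi$ is fully ramified of degree $>1$ and that
\[
A=A_0\times A_1\times\dots\times A_r,\qquad A_j=E_j^{n_j}\quad(j\ge1).
\]
Here $r\ge0$, the elliptic curves $E_j$ are pairwise non-isogenous over $\Kbar$, and $A_0$ contains no elliptic curve over $\Kbar$.

Since $F\subset K_S$ for a finite set $S$, Theorem \ref{ram} shows that each component of the branch locus is a fibre of a homomorphism onto an elliptic curve. Such a homomorphism factors through one $A_j$ with $j\ge1$. So $\pi$ is \'etale over $A_0\times U_1\times\dots\times U_r$, with $U_j\subset A_j$ open and dense. Its monodromy representation over $\Kbar$ factors through
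\[
\pi_1(A_0)\times\pi_1(U_1)\times\dots\times\pi_1(U_r).
\]
In case (i) this is the K\"unneth formula for prime-to-$p$ fundamental groups \cite{Or}. In case (ii) we have $r\le1$, and it is the K\"unneth formula with a proper factor \cite[X.1.7]{SGA}.

Hence $Y$ is dominated by a product of Galois covers $Z_j\to A_j$, with $Z_0$ \'etale. Pull back by a multiplication map that factors through the maximal \'etale subcovers of all the $Z_j$. We may then assume that $Y$ is a quotient of
\[
Z=A_0\times Z_1\times\dots\times Z_r,
\]
where each $Z_j\to A_j$ is fully ramified and Galois, with group $G_j$.

Let $x_i=(P_{i,0},\dots,P_{i,r})$ be a generic sequence in $\pi(\Sigma(Y,F))$. We will show that $\Gal(F(Z_{x_i})/F)=\prod_{j\ge1}G_j$ for large $i$. This group is transitive on the fibre of $Y$ over $x_i$, which has more than one point and contains an $F$-rational point. So this will finish the proof.

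By Corollary \ref{power}, the fibre of $Z_j$ over $P_{i,j}$ generates an extension $F_{i,j}/F$ with group $G_j$ for large $i$. It remains to see that these fields are linearly disjoint. Suppose not. After passing to a subsequence and renumbering, there is a Galois quotient $Z'\to A_1$ of $Z_1$, with group $G'\ne1$, such that
\[
F(Z'_{P_i})\subset F_i':=F_{i,2}\cdots F_{i,r}\qquad\text{for all }i,\quad\text{where }P_i=P_{i,1}.
\]
Let $M=K(T(A_2\times\dots\times A_r))$. Every $\tau\in\Gal(K^s/M)$ preserves $F$ and fixes $P_{i,2},\dots,P_{i,r}$, so it preserves $F_i'$. Hence
\begin{equation}\label{trapped}
F(Z'_{\tau P_i})\subset F_i'\qquad\text{for all }\tau\in\Gal(K^s/M).
\end{equation}

Fix $h$ with $|G'|^h>|G_2|\cdots|G_r|$. We claim that there are $\tau_{i,1},\dots,\tau_{i,h}\in\Gal(K^s/M)$ such that the points $(\tau_{i,1}P_i,\dots,\tau_{i,h}P_i)$ form a generic sequence in $A_1^h$. Since $\operatorname{End}(E_{1,\Kbar})=\Z$, Theorem \ref{bog} shows that it is enough to have, for each non-zero $(a_1,\dots,a_h)\in(\Z^{n_1})^h$,
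\[
\tau_{i,1}(a_1\cdot P_i)+\dots+\tau_{i,h}(a_h\cdot P_i)\ne0\quad\text{in }E_1\qquad\text{for large }i.
\]
Choose the $\tau$'s independently at random for the Haar measure. If $a_l\ne0$, the sum vanishes with probability at most $1/[M(a_l\cdot P_i):M]$. The order of $a_l\cdot P_i$ tends to infinity because $(P_i)$ is generic, so this probability tends to $0$ by Lemma \ref{indep}. A diagonal argument proves the claim.

The cover $(Z')^h\to A_1^h$ is fully ramified. By Corollary \ref{power}, its fibres over our new sequence generate extensions of $F$ of degree $|G'|^h$ for large $i$. By \eqref{trapped} these extensions lie in $F_i'$, whose degree over $F$ is at most $|G_2|\cdots|G_r|$. This contradicts the choice of $h$.
\end{proof}

\begin{corollary}\label{hit}
Let $A$ have no isotrivial factor, and let $\pi\colon Y\to A$ be a fully ramified cover, defined over $K$, for which condition \textup{(i)} or \textup{(ii)} of Theorem \ref{main} holds. Then $\pi^{-1}(x)$ is irreducible over $K(T)$ for all $x\in T$ outside a finite union of proper torsion cosets. If $A$ is geometrically simple, there are only finitely many exceptions.
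\end{corollary}

\begin{proof}
Let $Z$ be the Galois closure, $G$ its group, and $G_0$ the normal subgroup generated by the inertia groups. If a subgroup $H$ does not contain $G_0$, then $Z/H\to A$ is ramified, and Theorem \ref{main} applies to it. By Lemma \ref{covers}(iii), the Galois group of $Z_x$ over $K(T)$ therefore contains $G_0$ for all $x\in T$ outside a non-dense set. The closure of this set is a finite union of torsion cosets, by Theorem \ref{bog}. Finally, $G_0$ is transitive on the fibres of $Y$ because $\pi$ is fully ramified.
\end{proof}

\begin{remark}\label{sharp}
The hypothesis on isotrivial factors cannot be weakened. Suppose that there is a surjective homomorphism $A\to A'$, with $A'\ne0$ defined over $k$. Choose a prime $\ell\ne p$ and a function $f\in k(A')$ with a simple zero along some divisor. Let $Y$ be the cover $z^\ell=f$ of $A$. It is ramified, since the pull-back of $f$ vanishes along some divisor to an order that is a power of $p$. Every point of $T$ maps into $A'(k)$, and $k\subset K(T)$. So, once $Y$ is defined over $K$, a dense subset of $T$ lifts to $Y(K(T))$.

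Separability is also needed. A purely inseparable finite morphism onto $A$ is dominated by some $[p^n]$, so every point of $T$ lifts along it.
\end{remark}

\begin{remark}\label{left}
For $A$ without isotrivial factors, Theorems \ref{ram} and \ref{main} leave open only the ramified covers with all three of the following properties: the branch locus is a union of torsion cosets, the degree of the Galois closure is divisible by $p$, and $A$ contains two non-isogenous elliptic curves. The K\"unneth formula can fail for such covers. We have also not considered torsion points of order divisible by $p$.
\end{remark}

\end{document}
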